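\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\WW{\mathbf W}
\newcommand\Var{\mathbf{Var}}
\newcommand\one{\mathbf 1}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\si{\sigma}
\newcommand\om{\omega}
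\newcommand\ze{\zeta}
\newcommand\de{\delta}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\msf{\mathsf}
\renewcommand\rho{\varrho}
\renewcommand\phi{\varphi}

\begin{document}

\title[Small-Time Mass of the Fractional PAM]{Small-Time Mass of the Fractional Parabolic Anderson Model: Rough Noise, Higher Renormalizations, and a Second-Chaos Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small-time behavior of the total mass of the Stratonovich parabolic Anderson model with fractional noise on a bounded domain, for all Hurst indices at which its Duhamel series can be renormalized. The noise may be rough in time and in space, and it may need any number of counterterms. The domain is arbitrary, except that the fluctuation results for spatially rough noise use a mild boundary condition. Our conclusions concern three questions raised by Gaudreau Lamarre and Pan:\\
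(1) {\bf Moments:} They are finite at small times exactly when $H_1+\cdots+H_d\geq d-1$, and then the known expectation asymptotics remain valid.\\
(2) {\bf Fluctuations:} They are asymptotically a fractional Brownian motion up to an explicit threshold. Beyond it the second Wiener chaos dominates, and the conjectured variance asymptotic fails.\\
(3) {\bf Renormalization:} An expansion in probability holds with or without moments. For white noise in three dimensions it gives the conjectured $t^{1/2}$ and $t\log(1/t)$ terms, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}

Fix a bounded domain $D\subset\R^d$. Let $\xi$ be the mixed derivative of a fractional Brownian sheet on $\R\times\R^d$ whose Hurst indices are $H_0\in(0,1]$ in time and $H_1,\ldots,H_d\in(0,1)$ in space. The spectral measure of $\xi$ is $\nu\otimes\mu$, where $\nu=\mu_{H_0}$, $\mu=\mu_{H_1}\otimes\cdots\otimes\mu_{H_d}$, and
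\[\mu_h(\mathrm d\om)=C_h|\om|^{1-2h}\dd\om,\quad C_h=\frac{\Gamma(2h+1)}{2\Gamma(h)\Gamma(1-h)}\quad(0<h<1),\qquad\mu_1=\de_0.\]
Thus $H_0=1$ describes a noise that does not depend on time. We study the Stratonovich parabolic Anderson model (PAM)
\[\partial_tu_\ka=\big(\tfrac12\Delta+\ka\xi\big)u_\ka\ \text{ in }D,\qquad u_\ka=0\ \text{ on }\partial D,\qquad u_\ka(0,\cdot)=\one_D,\]
through the quantities
\[\msf M_\ka(t)=\int_Du_\ka(t,x)\dd x\qquad\text{and}\qquad\msf Q_\ka(t)=\msf M_\ka(t)-\msf M_0(t).\]
Their rigorous definition is in Proposition \ref{P:construction}. Throughout, we write
\[H=H_1+\cdots+H_d,\qquad a=d-H,\qquad\si=2H_0-a,\qquad\rho=\si-1.\]

Gaudreau Lamarre and Pan \cite[Theorem 1.5]{GP} found the asymptotics of the mean and variance of $\msf Q_\ka(t)$ as $t\to0$ when
\begin{align}
\label{E:old}
H_0,H_1,\ldots,H_d\geq1/2,\qquad a\leq1,\qquad\rho>-1/2.
\end{align}
These conditions make the covariance nonnegative, the moments finite, and one counterterm sufficient. The conjectures in \cite[Section 3]{GP} concern the removal of each of them. We address them together:

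\begin{problem}
Describe $\msf Q_\ka(t)$ as $t\to0$ for all Hurst indices at which the terms of the PAM's Duhamel series can be renormalized.
\end{problem}

\subsection{Main Results}

\begin{notation}
Define
\[\theta_*=\max_{\varnothing\neq J\subset\{1,\ldots,d\}}\sum_{j\in J}\big(\tfrac34-H_j\big),\qquad
\theta=\sum_{j=1}^d\big(\tfrac34-H_j\big)_+,\qquad
\alpha=\sum_{j=1}^d\big(\tfrac12-H_j\big)_+,\]
so that $\theta=\max(\theta_*,0)$. Let $H_{\min}=\min_{j\geq1}H_j$, and let $\msf L(t)=|D|-\msf M_0(t)$ be the heat lost through $\partial D$. As in \cite{GP}, with $\hat f(\om)=\int\e^{\ii\om\cdot x}f(x)\dd x$, we set
\[\mf b=\frac{H_0(2H_0-1)}{2^H}\prod_{j=1}^d\frac{\Gamma(2H_j+1)}{\Gamma(H_j)},\qquad
\mf c=\Big(\int_{\R^d}|\hat\one_D|^2\dd\mu\Big)^{1/2}.\]
The relation $f\lesssim g$ means $f\leq Cg$, and $f\sim g$ means $f/g\to1$ as $t\to0$.
\end{notation}

\begin{assumption}[Noise]
\label{A:noise}
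$\rho>-1$ and $\theta_*<\min(1,2H_0-\tfrac12)$.
\end{assumption}

If Assumption \ref{A:noise} fails, then one of the first two Duhamel terms has a variance divergence that no counterterm removes (Proposition \ref{P:sharp}). If $H_0,\ldots,H_d\geq1/2$, then $\theta\leq a/2$, and the assumption reduces to the subcriticality condition $\rho>-1$. If $d=1$, it reads $2H_0+H_1>5/4$.

\begin{assumption}[Domain]
\label{A:domain}
$\mf c<\infty$ and $\msf L(t)=o(t^\alpha)$.
\end{assumption}

This holds for every bounded domain if $H_{\min}\geq1/2$. Under Assumption \ref{A:noise} it always holds for Lipschitz domains. See Section \ref{S:geometry}.

\begin{notation}
Let $n_0=\#\{j\geq1:H_j=3/4\}$ and
\[\msf v(t)=t^{2H_0-\theta}\log(1/t)^{n_0/2}.\]
Suppose that $\theta\geq H_0$. Assumption \ref{A:noise} then forces $1/2<H_0<1$. In this case, let $\msf h(s)=H_0(2H_0-1)|s|^{2H_0-2}$ and
\begin{align}
\label{E:Sigma}
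\Sigma(t,t')=\frac12\int_{D^2}\prod_{j=1}^d\msf g_j(x_j-y_j)\dd x\dd y\int_{[0,t]^2\times[0,t']^2}\frac{\msf h(s-r)\msf h(s'-r')}{(|s-s'|+|r-r'|)^{2\theta}}\dd s\dd s'\dd r\dd r',
\end{align}
where
\[\msf g_j=\begin{cases}
H_j^2(2H_j-1)^2|\cdot|^{4H_j-4}&H_j>3/4,\\
2\pi C_{H_j}^2\,\de_0&H_j=3/4,\\
2\pi C_{H_j}^2\,2^{3/2-2H_j}\Gamma(3/2-2H_j)\,\de_0&H_j<3/4.
\end{cases}\]
We put $\mf s=\Sigma(1,1)^{1/2}$, which is positive and finite.
\end{notation}

Our first result extends the main theorem of \cite{GP}.

\begin{theorem}
\label{T:moments}
Let $\ka>0$, and let Assumption \ref{A:noise} hold. If $a>1$, then $\E[\msf M_\ka(t)^p]=\infty$ for all $p,t>0$. If $a\leq1$, then each moment is finite for small $t$, and:
\begin{enumerate}
\item If $\rho\neq0$ and $H_0\neq1/2$, then $\displaystyle\E[\msf Q_\ka(t)]\sim\frac{\ka^2\mf b|D|}{(1+\rho)\rho}\,t^{1+\rho}$.
\item If $\rho=0$, then $\E[\msf Q_\ka(t)]\sim-\ka^2\mf b|D|\,t\log(1/t)$.
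\item If $H_0=1/2$, then $\E[\msf Q_\ka(t)]=0$ for all $t>0$.
\end{enumerate}
If $a\leq1$ and Assumption \ref{A:domain} also holds, then
\begin{align}
\label{E:variance}
\sqrt{\Var[\msf Q_\ka(t)]}\sim\begin{cases}
\ka\mf c\,t^{H_0}&H_0+H_{\min}>3/4,\\
(\ka^2\mf c^2+\ka^4\mf s^2)^{1/2}\,t^{H_0}&H_0+H_{\min}=3/4,\\
\ka^2\mf s\,t^{2H_0+H_{\min}-3/4}&H_0+H_{\min}<3/4.
\end{cases}
\end{align}
\end{theorem}

Our second result needs no moments. It involves the functions
\begin{align}
\label{E:rk}
\msf r_k(t)=\begin{cases}\mf a_k\,t^{k\si}&k\si\neq1,\\-\mf a_k\,t\log(1/t)&k\si=1,\end{cases}
\qquad\text{with}\qquad
\mf a_1=\begin{cases}\frac{\mf b}{(1+\rho)\rho}&\rho\neq0,\\\mf b&\rho=0.\end{cases}
\end{align}
The constants $\mf a_k$ depend only on the Hurst indices and are defined in Proposition \ref{P:constants}. Let $B^x$ be a Brownian motion started at $x$, let $\tau_D(B^x)$ be its exit time from $D$, and put
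\[\widetilde{\msf L}(t)=\int_D\PP[\tau_D(B^x)\leq t]^{1/2}\dd x,\qquad\msf W(t)=\xi(\one_{[0,t]\times D}).\]
Then $\msf L(t)\leq\widetilde{\msf L}(t)\to0$. If $\mf c<\infty$, then $\msf W/\mf c$ is a standard fractional Brownian motion of index $H_0$.

\begin{theorem}
\label{T:expansion}
Let $\ka>0$, and let Assumptions \ref{A:noise} and \ref{A:domain} hold. There are deterministic functions $\msf e_k(t)=O(t^{k\si}\widetilde{\msf L}(t))$ and a process $\msf Z$ in the second Wiener chaos, with $\|\msf Z(t)\|_{L^2}=O(\msf v(t))$, such that
\begin{multline}
\label{E:expansion}
\msf M_\ka(t)=\exp\Big(\sum_{1\leq k\leq1/\si}\ka^{2k}\msf r_k(t)\Big)\Big(\msf M_0(t)+\sum_{1\leq k\leq1/\si}\ka^{2k}\msf e_k(t)\Big)\\
+\ka\msf W(t)+\ka^2\msf Z(t)+o\big(t^{H_0}+\msf v(t)\big)
\end{multline}
as $t\to0$. The error estimate holds in probability, and in $L^p$ for all $p<\infty$ if $a\leq1$.
\begin{enumerate}
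\item If $\theta<H_0$, then $\msf v(t)=o(t^{H_0})$, so $\msf Z$ is negligible.
\item If $\theta\geq H_0$, then as $T\to0$ the finite-dimensional distributions of
\[\big(T^{-H_0}\msf W(T\cdot),\ \msf v(T)^{-1}\msf Z(T\cdot)\big)\]
converge to those of $(\msf W,\msf G)$. Here $\msf G$ is a centered Gaussian process with covariance $\Sigma$, independent of $\msf W$.
\end{enumerate}
\end{theorem}

\subsection{Interpretation}

At time $t$, the mass is a sum of contributions from cells of side $\sqrt t$, and in each cell the noise has effective strength $\ka t^{\si/2}$. The means of these contributions produce the exponential in \eqref{E:expansion}, which has one term for each counterterm. The cells near $\partial D$ produce the $\msf e_k$.

Within a cell, the second chaos is smaller than the first by a factor $t^{\si/2}$. Along a direction with $H_j<1/2$, however, the first-chaos contributions are negatively correlated and largely cancel. The second-chaos contributions do not. At $\theta=H_0$ this cancellation exactly offsets the factor $t^{\si/2}$, which explains the transition in \eqref{E:variance}.

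\subsection{Earlier Works}

The closest work is \cite{GP}, which followed the study of planar white noise in \cite{GP0}. On $\R^d$, Chen, Deya, Ouyang, and Tindel \cite{CDOT} obtained moment bounds for renormalized solutions with $\rho>-1/3$. Deya \cite{Deya} recently constructed the whole solution field for $d=1$, $H_0>1/2$, $H_1\geq1/2$, and $-1/2<\rho<0$. Regularity structures \cite{Hairer} reach more singular models, among them three-dimensional white noise \cite{HL}. Matsuda and van Zuijlen \cite{MvZ} constructed Dirichlet Anderson Hamiltonians on arbitrary bounded domains for a large class of subcritical time-independent noises. We know of no construction that covers Assumption \ref{A:noise}, so we give one.

Rough noise is better understood for the Skorokhod equation. For $d=1$ and $H_1<1/2\leq H_0$, the inequality $H_0+H_1>3/4$ is Chen's sufficient condition for solvability \cite{Chen1,Chen2}. Liu, Hu, and Wang \cite{LHW} proved that it is not necessary. Dominance of higher chaoses is known for averages over large boxes at a fixed time \cite{NSZ}.

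\begin{remark}
For $H_0\geq1/2$, the inequalities in Assumption \ref{A:noise} appear in the criterion for finiteness of all Skorokhod chaoses in \cite[Theorem 1.1]{LHW}. That criterion lists one more inequality as necessary, namely $a+2\theta<4H_0$. It follows from Assumption \ref{A:noise} if $a\leq1$ or $\theta\leq H_0$, but not in general. Proposition \ref{P:kernel} bounds those chaoses without it, so we disagree with \cite{LHW} about its necessity. Our mean and variance asymptotics and Corollary \ref{C:3d} lie outside the region concerned.
\end{remark}

\subsection{Organization and Outline of the Method}

Section \ref{S:consequences} states the construction and some consequences of the main theorems. Section \ref{S:open} compares them with the conjectures of \cite{GP}.

The proofs in \cite{GP} use exponential moments of intersection local times, which are not available in our range. Instead, Section \ref{S:kernels} bounds each Duhamel coefficient by induction on its order. The induction uses a dyadic splitting of time in the spirit of Varadhan \cite{Varadhan}, and the weak dependence of fractional noise between distant boxes (compare \cite{NS}). Two further steps make it work in full generality. Taking the logarithm of the kernel cancels the spatially constant part of the noise, which gives the sharp range of indices. Decomposing paths at their first exit time handles arbitrary open sets.

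Section \ref{S:construction} sums the series by an operator version of Lyons' extension theorem \cite{Lyons,Davie}; see \cite{GT,GHN} for related uses of sewing in evolution equations. The moment bounds there adapt an idea of Cass, Litterer, and Lyons \cite{CLL}. Sections \ref{S:mean} and \ref{S:var} treat the deterministic and the random terms, respectively.

\section{Geometry, Renormalization, and Phase Transitions}
\label{S:consequences}

From now on, Assumption \ref{A:noise} is in force, except in Proposition \ref{P:sharp} and its proof.

\subsection{Geometry}
\label{S:geometry}

If $h\geq1/2$, then $\int|\hat f|^2\dd\mu_h\lesssim\int|\hat f|^2\dd\om$ for $f$ supported in a fixed bounded interval. Applying this in each coordinate with $H_j\geq1/2$ gives
\begin{align}
\label{E:c bound}
\mf c^2\lesssim\int_{\R^d}|\hat\one_D(\om)|^2(1+|\om|)^{2\alpha}\dd\om.
\end{align}
Hence Assumption \ref{A:domain} is automatic when $\alpha=0$.

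In general $\alpha<1/2$. This is clear if at most one spatial index is below $1/2$, and otherwise $\alpha+1/2\leq\theta<1$. Now suppose that
\begin{align}
\label{E:strip}
|\{x\in D:\mathrm{dist}(x,\partial D)<r\}|\lesssim r,
\end{align}
as is true of Lipschitz domains. The Gaussian bound on exit probabilities gives $\msf L(t)\leq\widetilde{\msf L}(t)\lesssim t^{1/2}$. Since
\[\int|\hat\one_D(\om)|^2(1-\e^{-t|\om|^2/2})\dd\om=(2\pi)^d\int_D\PP[B^x(t)\notin D]\dd x\leq(2\pi)^d\msf L(t),\]
the integral in \eqref{E:c bound} is finite. Thus \eqref{E:strip} implies Assumption \ref{A:domain}.

For most indices we can also treat the remaining domains, including those with $\mf c=\infty$.

\begin{proposition}
\label{P:any domain}
Suppose that $\alpha<2\si$, which is automatic if $\rho\geq-3/4$, and that $a\leq1$. Let $k_t(s,x)=\one_{[0,t]\times D}(s,x)u_0(s,x)u_0(t-s,x)$. For every bounded domain,
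\[\Var[\msf Q_\ka(t)]\sim\ka^2\int|\hat k_t|^2\dd(\nu\otimes\mu)+\ka^4\mf s^2\msf v(t)^2,\]
where the last term is omitted if $\theta<H_0$.
\end{proposition}

The proof is in Section \ref{S:conclusion}.

\subsection{Renormalization}

We use the mollifier $f_\eps$ of \cite{GP}, given by $\hat f_\eps(\ze,\om)=\e^{-\eps|\ze|/2-\eps|\om|^2/4}$. Let $\xi_\eps=\xi*f_\eps$ and
\[\msf M_{\ka,\eps}(t)=\int_D\E_B\Big[\one_{\{\tau_D(B^x)>t\}}\e^{\ka\int_0^t\xi_\eps(s,B^x(s))\dd s}\Big]\dd x,\]
where $\E_B$ averages over the Brownian motion only. By time reversal of the path, this is the approximate total mass of \cite[Definition 2.6]{GP}.

\begin{proposition}
\label{P:construction}
There are functions $\msf c_k$, depending only on the Hurst indices, of the form
\[\msf c_k(\eps)=\mf d_k\,\eps^{k\si-1}\ \text{ if }k\si<1,\qquad\msf c_k(\eps)=(\mf a_k+o(1))\log(1/\eps)\ \text{ if }k\si=1,\]
such that for every bounded open set $D$ and all $\ka,t>0$, the limit
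\[\msf M_\ka(t):=\lim_{\eps\to0}\msf M_{\ka,\eps}(t)\exp\Big(-t\sum_{1\leq k\leq1/\si}\ka^{2k}\msf c_k(\eps)\Big)\]
exists in probability.
\end{proposition}

Under \eqref{E:old}, only $k=1$ can occur. By \cite[Corollary 4.9]{GP} and Proposition \ref{P:constants}, our counterterm equals that of \cite{GP} if $\rho<0$, and differs from it by a convergent quantity if $\rho=0$. Such a difference multiplies $\msf M_\ka(t)$ by $\e^{Ct}$ and does not affect Theorem \ref{T:moments}.

\begin{proposition}
\label{P:sharp}
Suppose that Assumption \ref{A:noise} fails. Then, for $n=1$ or $n=2$, the variance of the $n$th chaos component of $\E_B[(\int_0^1\xi_\eps(s,B(s))\dd s)^n]$ tends to infinity as $\eps\to0$.
\end{proposition}

These are, up to a factor $n!$, the top chaos components of the Duhamel terms on $\R^d$, and deterministic counterterms do not change them. For $H_0\geq1/2$, compare \cite{LHW}. The proof is in Section \ref{S:sharp}.

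\subsection{Phase Transitions}

We have $\msf v(t)=o(t^\si)$, because $\theta<a$. Theorem \ref{T:expansion} therefore shows that either the renormalization or the fluctuations can overtake the geometry:

\begin{corollary}
\label{C:transitions}
Suppose that \eqref{E:strip} holds.
\begin{enumerate}
\item If $\si<\min(1/2,H_0)$, then $t^{-\si}(|D|-\msf M_\ka(t))\to-\ka^2\mf a_1|D|$ in probability. The limit is nonzero unless $H_0=1/2$.
\item If $\si=1/2<H_0$, then $t^{-1/2}(|D|-\msf M_\ka(t)-\msf L(t))\to4\ka^2\mf b|D|$ in probability.
\item If $H_0<\min(1/2,\si)$, then $t^{-H_0}(|D|-\msf M_\ka(t))\to N(0,\ka^2\mf c^2)$ in law.
\end{enumerate}
\end{corollary}

For three-dimensional white noise, $\si=1/2$, $\theta=3/4<H_0$, and $\mf b=(2\pi)^{-3/2}$. We show in Section \ref{S:3d} that $\mf a_2=(2\pi)^{-2}$. Theorem \ref{T:expansion} then gives:

\begin{corollary}
\label{C:3d}
Let $d=3$, $H_0=1$, and $H_1=H_2=H_3=1/2$. If \eqref{E:strip} holds, then
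\[\msf Q_\ka(t)=-\frac{\sqrt2\,\ka^2|D|}{\pi^{3/2}}\,t^{1/2}-\frac{\ka^4|D|}{4\pi^2}\,t\log(1/t)+O_{\PP}(t).\]
For an arbitrary bounded domain, the same holds with an additional error $O(t^{1/2}\widetilde{\msf L}(t))$.
\end{corollary}

\section{Conjectures and Open Problems}
\label{S:open}

The numbers of the conjectures and problems below refer to \cite{GP}.

\subsection{Rough Time and Fluctuations}

Conjecture 3.1 predicts that the asymptotics of \cite{GP} persist when $H_0<1/2\leq H_{\min}$. In that case $a<2H_0<1$ and $\theta<H_0$, so Theorem \ref{T:moments} proves the conjecture on every bounded domain, throughout Assumption \ref{A:noise}.

Open Problem 3.2 asks for the limit of $n^{H_0}(\msf Q_\ka(\cdot/n)-\E[\msf Q_\ka(\cdot/n)])$. Theorem \ref{T:expansion} answers this for finite-dimensional distributions. The limit is $\ka\msf W$ if $\theta<H_0$, and $\ka\msf W+\ka^2\msf G$ if $\theta=H_0$. If $\theta>H_0$, a different normalization is needed. We do not prove tightness in a path space.

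\subsection{Rough Space}

Conjecture 3.3 makes the same prediction for $H_{\min}<1/2$, provided that the moments and $\mf c$ are finite. Under our two assumptions, it holds exactly when $H_0+H_{\min}>3/4$. For a counterexample, let $D$ be an interval, $H_0=0.6$, and $H_1=0.1$. The moments and $\mf c$ are finite, but the standard deviation has order $t^{0.55}$ instead of $t^{0.6}$. Section \ref{S:geometry} gives a partial answer to Open Problem 3.4, which concerns $\mf c=\infty$.

\subsection{Infinite Moments}

Corollary \ref{C:3d} proves the three-dimensional expansion of Conjecture 3.6 under \eqref{E:strip}. The general part of that conjecture associates a term of order $t\msf c_k(t)$ with each counterterm. These are the terms $\msf r_k(t)$ in \eqref{E:expansion}, with the caveat that $\mf a_k$ can vanish. Corollary \ref{C:transitions} answers Open Problem 3.8 affirmatively.

Outside Assumption \ref{A:noise} we prove only Proposition \ref{P:sharp}. It concerns the Duhamel series at a point, and it leaves open whether the total mass can be defined by other means, for example at $\rho=-1$.

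\section{Kernel Estimates and Proof Architecture}
\label{S:kernels}

\subsection{Main Statements}

\subsubsection{A Norm on Wiener Polynomials}

We use standard facts on Wiener chaos from \cite{Janson}. Let $\mc H_j$ be the completion of the real test functions on $\R$ for the norm $(\int|\hat f|^2\dd\mu_{H_j})^{1/2}$. Then $\xi$ is an isonormal process on $\mc H=\mc H_0\otimes\cdots\otimes\mc H_d$.

Since $|\om|^{2H_j-1}$ is locally integrable, $\mc H_j$ consists of distributions, and the test functions form a dense set of continuous functionals on it. The exception is $H_0=1$. There $\mc H_0=\R$, the time variable is integrated out, and all conditions on time supports below are void.

A Wiener polynomial is a finite sum of multiple integrals $\sum_qI_q(g_q)$. We write $\pi_q$ for the projection on the $q$th chaos, and $\Theta_{s,z}$ for the unitary action of the translation by $(s,z)$.

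Convolution with $f_\eps$ is an injective self-adjoint contraction $T_\eps$ of $\mc H$, and $T_\eps\to T_0=\mathrm{Id}$ strongly. Put $\Gamma_\eps I_q(g)=I_q(T_\eps^{\otimes q}g)$.

\begin{definition}
If $F=\Gamma_\eps\tilde F$ for a Wiener polynomial $\tilde F$, we set $\|F\|_\eps=\|\tilde F\|_{L^2}$. A family $F_\eps=\Gamma_\eps\tilde F_\eps$ of bounded degree \emph{converges strongly} if $\tilde F_\eps$ converges in $L^2$ as $\eps\to0$.
\end{definition}

This is a Hilbert norm that dominates the $L^2$ norm, and strong convergence implies convergence in $L^2$. By the product formula, the kernels of $\Gamma_\eps^{-1}(FF')$ are contractions of those of $\tilde F$ and $\tilde F'$, with $T_\eps^2$ inserted in each contracted variable. Therefore
\begin{align}
\label{E:product}
\|FF'\|_\eps\leq C\|F\|_\eps\|F'\|_\eps,
\end{align}
where $C$ depends only on the degrees, and products preserve strong convergence.

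\subsubsection{Normalized Kernels}

All series in this section are formal power series in $\ka$. Let $\beta_t^\eps$ be the variance of $\int_0^t\xi_\eps(s,B(s))\dd s$ given $B$, and define
\[K(t)=\sum_{k\geq1}\ka^{2k}K_k^\eps(t)=\log\E\big[\e^{\ka^2\beta_t^\eps/2}\big],\qquad\de(s,t)=K(s+t)-K(s)-K(t).\]
For fixed $\eps>0$, the function $K_k^\eps$ is continuous and $O(t^{2k})$.

Let $p_t$ be the heat kernel. For a compact interval $I$, let $\E_I^{x,y}$ denote expectation for the Brownian bridge from $x$ to $y$ over $I$, and put $\WW_I^{x,y}=p_{|I|}(x-y)\E_I^{x,y}$. For an open set $G\subset\R^d$, define
\[X_I^G(x,y)=\sum_{n\geq0}\ka^nX_I^{G,n}(x,y)=\e^{-K(|I|)}\,\WW_I^{x,y}\Big[\one_{\{B(I)\subset G\}}\e^{\ka\int_I\xi_\eps(s,B(s))\dd s}\Big].\]
We suppress $\eps$, and we omit $G$ when $G=\R^d$. Write $\circ$ for the composition of kernels. If $I$ is split into consecutive intervals $I_1$ and $I_2$, the Markov property gives
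\begin{align}
\label{E:Chen}
X_I^G=\e^{-\de(|I_1|,|I_2|)}X_{I_1}^G\circ X_{I_2}^G.
\end{align}
The definition of $K$ gives the normalization
\begin{align}
\label{E:normalization}
\int\E[X_I^n(x,y)]\dd y=0,\qquad n\geq1.
\end{align}
Together, these imply
\begin{align}
\label{E:delta}
\e^{\de(s,t)}=1+\sum_{n\geq2}\ka^n\sum_{k=1}^{n-1}\int\E\big[X^k_{[0,s]}\circ X^{n-k}_{[s,s+t]}(0,y)\big]\dd y.
\end{align}

A normalized parabolic dilation is a unitary map of $\mc H$ that intertwines $T_\eps$ and $T_{\eps/t}$. By Brownian scaling, it identifies
\begin{align}
\label{E:scaling}
X_{[0,t]}^{G,n}(x,y)\ \text{ at }\eps\qquad\text{with}\qquad t^{(n\si-d)/2}X_{[0,1]}^{G/\sqrt t,n}(x/\sqrt t,y/\sqrt t)\ \text{ at }\eps/t.
\end{align}
Likewise, $K_k^\eps(ut)=u^{k\si}K_k^{\eps/u}(t)$.

Finally, let $\langle x\rangle=1+|x|$, and for $\eta\in(0,1/2)$ let
\[\Xi_I=1+\sup_{s\neq s'\in I}\frac{|B(s)-B(s')|}{|s-s'|^{1/2-\eta}|I|^\eta}.\]
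This quantity increases when $\eta$ decreases. For $J\subset I$ and $m\geq0$, it satisfies
\begin{align}
\label{E:Xi}
\Xi_J\leq(|I|/|J|)^\eta\,\Xi_I,\qquad\Big\langle\frac{x-y}{\sqrt{|I|}}\Big\rangle^m\leq\E_I^{x,y}[\Xi_I^m]\lesssim\Big\langle\frac{x-y}{\sqrt{|I|}}\Big\rangle^m.
\end{align}

\begin{proposition}
\label{P:kernel}
For each $n\geq0$ there are $C,m,\eta>0$ such that, for all $\eps>0$, all $I,x,y$, and all open sets $G,Q\subset\R^d$,
\begin{align}
\label{E:kernel 1}
\|X_I^{G,n}(x,y)\|_\eps&\leq C|I|^{n\si/2}\,\WW_I^{x,y}[\Xi_I^m],\\
\label{E:kernel 2}
\|X_I^{G\cap Q,n}(x,y)-X_I^{G,n}(x,y)\|_\eps&\leq C|I|^{n\si/2}\,\WW_I^{x,y}\big[\Xi_I^m\one_{\{B(I)\not\subset Q\}}\big].
\end{align}
Moreover, $X_I^{G,n}(x,y)$ converges strongly as $\eps\to0$.
\end{proposition}

We refer to the limits as the case $\eps=0$. They inherit \eqref{E:Chen}--\eqref{E:scaling} and both bounds.

\begin{proposition}
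\label{P:constants}
Define
\[\msf c_k(\eps)=\begin{cases}\lim_{j\to\infty}2^{-j}K_k^\eps(2^j)&k\si<1,\\K_k^\eps(1)&k\si=1,\\0&k\si>1,\end{cases}
\qquad\msf r_k^\eps(t)=K_k^\eps(t)-t\msf c_k(\eps).\]
Then $|\msf r_k^\eps(t)|\lesssim t^{k\si}(1+|\log t|)$ uniformly in $\eps$, and $\msf r_k^\eps(t)$ converges to a function $\msf r_k(t)$ of the form \eqref{E:rk}. The $\msf c_k$ have the form stated in Proposition \ref{P:construction}.
\end{proposition}

\subsection{Decorrelation and Averaging}

For a product $\Lambda$ of closed intervals, let $\mc H(\Lambda)$ consist of the elements of $\mc H$ supported in $\Lambda$. We say that $F=\Gamma_\eps\sum_qI_q(g_q)$ is \emph{supported} in $\Lambda$ if $g_q\in\mc H(\Lambda)^{\otimes q}$ for all $q\geq1$. If $\Lambda$ is bounded in space, we call $F$ \emph{balanced} if, in addition, integrating $g_q$ over any one of its space variables $x\in\R^d$ gives zero.

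Both properties say that certain test functions are annihilated, so they can be checked one tensor factor at a time. We use them in the following situation. Suppose that $\|F\|_\eps<\infty$ and that $F$ is an average of polynomials in variables $\int\xi_\eps\dd o$, where each $o$ is a finite signed measure on $\Lambda$. Expanding in Wick products shows that $g_q$ is an average of tensor products of these measures. Hence $F$ is supported in $\Lambda$. It is balanced if each $o$ has zero time marginal.

Let $\psi_j(z)=\langle z\rangle^{2H_j-2}$ if $H_j\neq1/2$, and $\psi_j(z)=\langle z\rangle^{-2}$ if $H_j=1/2$. For $z\in\R^d$, let $\Psi(z)=\prod_{j=1}^d\psi_j(z_j)$.

\begin{lemma}[Decorrelation]
\label{L:decorrelation}
Let $F,F'$ belong to the $q$th chaos, $q\geq1$, with $\|F\|_\eps,\|F'\|_\eps\leq1$.
\begin{enumerate}
\item If both are supported in $[0,\tau]\times\R^d$, then $|\langle F,\Theta_{s,0}F'\rangle_\eps|\lesssim\psi_0(s/\tau)^q$.
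\item If both are supported in $\R\times[-\ell,\ell]^d$, then $|\langle F,\Theta_{0,z}F'\rangle_\eps|\lesssim\Psi(z/\ell)^q$. If $F$ is also balanced, this bound gains the factor $\sum_{j=1}^d\langle z_j/\ell\rangle^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations commute with $\Gamma_\eps$, and each $\mc H_j$ is homogeneous. We may therefore take $\eps=0$ and $\tau=\ell=1$.

Let $f,g\in\mc H_j$ be supported in $[-1,1]$, and let $|z|\geq5$. Away from the origin, the Fourier transform of $\mu_{H_j}$ is $k(u)=H_j(2H_j-1)|u|^{2H_j-2}$. Hence $\langle f,g(\cdot-z)\rangle$ is the pairing of $f\otimes g$ with $\chi(x)\chi(y)k(x-y-z)$, where $\chi$ is smooth, equals one near $[-1,1]$, and is supported in $[-2,2]$.

By Cauchy--Schwarz in Fourier space, the pairing of $f\otimes g$ with a test function $\phi$ supported in $[-2,2]^2$ is at most $C\|f\|\|g\|\|\phi\|_{C^4}$. Consequently,
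\[\langle f,g(\cdot-z)\rangle=k(z)\Big(\int f\Big)\Big(\int g\Big)+O\big(\psi_j(z)\langle z\rangle^{-1}\|f\|\|g\|\big),\]
and the first term is $O(\psi_j(z)\|f\|\|g\|)$. For $|z|<5$, the same holds trivially with the first term replaced by zero.

The norm of a tensor product of bilinear forms is the product of their norms. This proves (1) and the first part of (2). For the last claim, expand the tensor product of the $d$ spatial forms. The product of the $d$ first terms vanishes on balanced elements, and every other product contains a factor $\langle z_j\rangle^{-1}$.
\end{proof}

The next lemma is where the condition on $\theta_*$ enters.

\begin{lemma}[Averaging]
\label{L:averaging}
There is $\gamma>0$ with the following property. Let $M\in\mathbb N$, $\tau=1/M$, and $R\geq1$. Let $F$ be a centered balanced Wiener polynomial supported in $[0,\tau]\times[-R\sqrt\tau,R\sqrt\tau]^d$. For $0\leq i<M$, let $i_*=\min(i,M-1-i)$, and let $V_i$ be a Gaussian vector with any mean and with covariance $v_i\mathrm{Id}$, where $v_i\geq\tau i_*/2$. Then
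\[\Big\|\sum_{i=0}^{M-1}\E_V[\Theta_{i\tau,V_i}F]\Big\|_\eps\lesssim R^2\tau^{\gamma-\si}\|F\|_\eps,\]
with a constant that depends only on the Hurst indices and the degree of $F$.
\end{lemma}

\begin{proof}
We may assume that $\eps=0$ and that $F$ is a unit vector of the $q$th chaos. Put $\ell=R\sqrt\tau$. We claim that, for a Gaussian vector $V$ with covariance $v\mathrm{Id}$,
\begin{align}
\label{E:space average}
\|\E_V[\Theta_{0,V}F]\|^2\lesssim(1+v/\ell^2)^{-b}\qquad\text{whenever}\qquad0\leq b<\begin{cases}a+1&q=1,\\2a-2\theta_*&q\geq2.\end{cases}
\end{align}
It is enough to consider $\ell=1$ and $v\geq1$.

If $q=1$, write $F=\xi(f)$. Since $f$ is balanced, its spatial Fourier transform $\hat f(\om)$ is its pairing with $\e^{\ii\om\cdot x}-1$ times a cutoff. Thus $\|\hat f(\om)\|_{\mc H_0}\lesssim|\om|$ for $|\om|\leq1$. As $\mu$ is homogeneous of degree $2a$, the left side of \eqref{E:space average} equals
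\[\int\e^{-v|\om|^2}\|\hat f(\om)\|_{\mc H_0}^2\dd\mu(\om)\lesssim v^{-a-1}+\e^{-v}.\]

If $q\geq2$, the left side equals $\E\langle F,\Theta_{0,V-V'}F\rangle$, where $V'$ is an independent copy of $V$. We have $\E\langle V_j-V_j'\rangle^{-u}\lesssim v^{-u'/2}$ for $0\leq u'<\min(1,u)$. Lemma \ref{L:decorrelation}-(2) therefore gives \eqref{E:space average} as soon as
\[2b<\min_{1\leq i\leq d}\Big(1+\sum_{1\leq j\leq d,\,j\neq i}\min(1,4-4H_j)\Big)=4a-4\theta_*.\]

Now take $\beta\in[0,1)$ with $\beta\leq\min(q,2)(2-2H_0)$. The supremum of the allowed values of $\beta+b$ is
\[\min(2+a,3-\si)\ \text{ if }q=1,\qquad\min(1,4-4H_0)+2a-2\theta_*\ \text{ if }q\geq2.\]
The first number exceeds $2-2\si$. The second does so exactly when $\theta_*<\min(1,2H_0-\frac12)$. Since $\si>0$, we can arrange that $2-2\si<\beta+b<2$.

By Lemma \ref{L:decorrelation}-(1) and \eqref{E:space average}, the squared norm of the sum is at most
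\[CR^{2b}\sum_{i,i'}\langle i-i'\rangle^{-\beta}\langle i_*\rangle^{-b/2}\langle i'_*\rangle^{-b/2}\lesssim R^4M^{2-\beta-b}.\]
The last step compares the sum with $\int_{[0,1]^2}|s-s'|^{-\beta}(ss')^{-b/2}\dd s\dd s'$, which is finite. The lemma follows with $\gamma$ the smaller of the two values of $\si-1+(\beta+b)/2$.
\end{proof}

\begin{lemma}[Even Functions]
\label{L:even}
Let $f:\R^d\to\R$ be even and measurable, with $|f(u)|\leq\langle u\rangle^m$, and let $V$ be a standard Gaussian vector. For $\tau\in(0,1]$ and $v\in\R^d$,
\[\big|\E f(\sqrt\tau\,v+\sqrt{1-\tau}\,V)-\E f(V)\big|\lesssim\tau\langle v\rangle^{m+2}.\]
\end{lemma}

\begin{proof}
The bound is trivial for $\tau\geq1/2$. The function $r\mapsto\E f(rv+\sqrt{1-r^2}\,V)$ is even. Differentiating the Gaussian density shows that its second derivative is $O(\langle v\rangle^{m+2})$ for $r^2\leq1/2$. Apply Taylor's formula at $r=0$.
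\end{proof}

\subsection{Proof of Proposition \ref{P:kernel}}

We argue by induction on $n$, the case $n=0$ being clear. By \eqref{E:scaling} and stationarity, it suffices at each order to treat the interval $[0,1]$. Let $\mc D_j$ be the set of its dyadic subintervals of length $2^{-j}$, and let $I_1,I_2$ denote the halves of $I$. The exponent $m$ may increase finitely many times at each order.

By \eqref{E:delta} and the induction hypothesis, the coefficient of $\ka^k$ in $\de(s,t)$ is $O((s+t)^{k\si/2})$ for all $k\leq n$, and it converges as $\eps\to0$.

\subsubsection{Step 1: The Whole Space, $n=1$}

We have $X^1_{[0,1]}(0,v)=p_1(v)\int\xi_\eps\dd o$, where $o$ is the mean occupation measure of the bridge. Its Fourier transform is
\[\hat o(\ze,\om)=\int_0^1\e^{\ii s(\ze+\om\cdot v)}\e^{-|\om|^2s(1-s)/2}\dd s.\]
A direct estimate and an integration by parts give
\[|\hat o(\ze,\om)|\lesssim(1+|\om|^2+|\ze+\om\cdot v|)^{-1}\lesssim\langle v\rangle(1+|\om|^2+|\ze|)^{-1}.\]
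The set $\{|\ze|+|\om|^2\leq R\}$ has $(\nu\otimes\mu)$-measure $CR^{2-\si}$, and $\si>0$. Hence $\|o\|_{\mc H}\lesssim\langle v\rangle$. This gives \eqref{E:kernel 1} for $G=\R^d$. Strong convergence holds because $o$ does not depend on $\eps$.

\subsubsection{Step 2: The Whole Space, $n\geq2$}

Let $\bar X_I(x,y)=X_I(x,y)/p_{|I|}(x-y)$, and let $Y_I$ be the coefficient of $\ka^n$ in $\log\bar X_I$. With $z$ the position of the bridge at the midpoint of $I$, put
\[S_I(x,y)=Y_I(x,y)-\E_I^{x,y}\big[Y_{I_1}(x,z)+Y_{I_2}(z,y)\big].\]
For fixed $\eps$, we have $\|Y_I(x,y)\|_{L^2}\leq C_\eps|I|^n$. Since $n\geq2$, iteration gives the $L^2$-convergent series
\begin{align}
\label{E:Y series}
Y_{[0,1]}(0,v)=\sum_{j\geq0}A_j(v),\qquad A_j(v)=\sum_{[s,s']\in\mc D_j}\E_{[0,1]}^{0,v}\big[S_{[s,s']}(B(s),B(s'))\big].
\end{align}

By \eqref{E:Chen}, $S_I(x,y)$ is the coefficient of $\ka^n$ in the sum of $-\de(|I_1|,|I_2|)$ and
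\begin{align}
\label{E:log}
\log\E_I^{x,y}\big[\bar X_{I_1}(x,z)\bar X_{I_2}(z,y)\big]-\E_I^{x,y}\big[\log\bar X_{I_1}(x,z)+\log\bar X_{I_2}(z,y)\big].
\end{align}
Let $\Phi$ be the coefficient of $\ka^n$ in \eqref{E:log}. It has two properties.
\begin{enumerate}
\item The terms $\bar X^n_{I_i}$ cancel. Thus $\Phi$ is a fixed linear combination of products of $z$-averages of monomials in the $\bar X^k_{I_i}$ with $1\leq k<n$. In each product the orders $k$ add up to $n$.
\item $\Phi$ is unchanged if each $\bar X_{I_i}$ is multiplied by a series with constant term one that does not depend on $z$.
\end{enumerate}

\emph{Localization.} Take $I=[0,\tau]$ and $(x,y)=(0,w)$. For $R\in\mathbb N\cup\{\infty\}$, let $Q_R=(-R\sqrt\tau,R\sqrt\tau)^d$. Fix an even smooth probability density $\chi$ supported in $(-1,1)^d$, and let $\chi_\tau=\tau^{-d/2}\chi(\cdot/\sqrt\tau)$. Define $\Phi_R$ by replacing each $\bar X^k_{I_i}$, $1\leq k<n$, in the expression for $\Phi$ by the coefficient of $\ka^k$ in
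\[\frac{X^{Q_R}_{I_i}}{p_{\tau/2}}\exp\Big(-\ka\int_{I_i\times\R^d}\xi_\eps(s,u)\chi_\tau(u)\dd s\dd u\Big).\]
By property (2), $\Phi_\infty=\Phi$. For $R<\infty$, the noise enters $\Phi_R$ only through the measures $\one_{I_i}(s)\dd s\,(\de_{B(s)}(\mathrm du)-\chi_\tau(u)\dd u)$, with $B$ staying in $Q_R$. So $\Phi_R$ is balanced and supported in $I\times\overline{Q_R}$.

By homogeneity, $\|\one_{I_i}\otimes\chi_\tau\|_{\mc H}=C\tau^{\si/2}$. A path on $I_i$ with an endpoint at $0$ or $w$ satisfies
\[\one_{\{B(I_i)\not\subset Q_R\}}\leq R^{-4}(|w|/\sqrt\tau+\Xi_{I_i})^4.\]
Also, $z$ is Gaussian with mean $w/2$ and covariance $\frac\tau4\mathrm{Id}$. The induction hypothesis, \eqref{E:product}, and \eqref{E:Xi} now give
\begin{align}
\label{E:Phi}
\|\Phi_R\|_\eps+R^4\|\Phi-\Phi_R\|_\eps\lesssim\tau^{n\si/2}\langle w/\sqrt\tau\rangle^m,\qquad R\in\mathbb N.
\end{align}

\emph{The centered part of $A_j$.} Let $\tau=2^{-j}$. Under $\E^{0,v}_{[0,1]}$, the increment $w$ over $[i\tau,(i+1)\tau]$ has the law $N(\tau v,\tau(1-\tau)\mathrm{Id})$, for every $i$. Given $w$, the position $V_i=B(i\tau)$ is that of a bridge of duration $1-\tau$. It is therefore Gaussian, with variance at least $\tau i_*/2$ in each coordinate. Thus
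\[A_j(v)=\E_w\sum_i\E_V\big[\Theta_{i\tau,V_i}S_{[0,\tau]}(0,w)\big].\]
Apply Lemma \ref{L:averaging} to the centered parts of $\Phi_1$ and of $\Phi_R-\Phi_{R-1}$, $R\geq2$, and sum over $R$ using \eqref{E:Phi}. As $n\geq2$, we obtain
\[\|A_j(v)-\E A_j(v)\|_\eps\lesssim\tau^{n\si/2+\gamma-\si}\langle v\rangle^m\leq2^{-j\gamma}\langle v\rangle^m.\]

\emph{The mean of $A_j$.} The function $f(u)=\E[S_{[0,\tau]}(0,\sqrt\tau u)]$ is even, because the law of $\xi$ is invariant under spatial reflection. It is $O(\tau^{n\si/2}\langle u\rangle^m)$. By Lemma \ref{L:even},
\[|\E A_j(v)-s_j|\lesssim2^{-jn\si/2}\langle v\rangle^{m+2},\qquad s_j=2^j\int f(u)p_1(u)\dd u.\]

\emph{Conclusion.} The series $\sum_j(A_j(v)-s_j)$ converges absolutely in $\|\cdot\|_\eps$, uniformly in $\eps$. Comparing with \eqref{E:Y series}, we see that $\sum_js_j$ converges for each $\eps>0$, to a number $c_\eps$ that does not depend on $v$. Since $\bar X^n-Y$ is a polynomial in lower-order coefficients,
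\[\bar X^n_{[0,1]}(0,v)=c_\eps+F_\eps(v),\qquad\|F_\eps(v)\|_\eps\lesssim\langle v\rangle^m.\]
Each term of the series defining $F_\eps(v)$ is built from lower-order coefficients. So $F_\eps(v)$ converges strongly, by dominated convergence. Finally, \eqref{E:normalization} gives $c_\eps=-\int p_1(v)\E[F_\eps(v)]\dd v$, which is bounded and convergent. This proves \eqref{E:kernel 1} and strong convergence at order $n$ for $G=\R^d$.

\subsubsection{Step 3: Arbitrary Open Sets}

Suppose that \eqref{E:kernel 1} and strong convergence are known at order $n\geq1$ for a set $G$. Let $\Delta_I=X_I^{G\cap Q}-X_I^G$, with coefficients $\Delta_I^k$, and let $P_s$ be the Dirichlet heat kernel of $G\cap Q$. By \eqref{E:Chen},
\[\Delta_I=\e^{-\de(|I_1|,|I_2|)}\big(\Delta_{I_1}\circ X^G_{I_2}+X^G_{I_1}\circ\Delta_{I_2}+\Delta_{I_1}\circ\Delta_{I_2}\big).\]
Separating the terms that contain $\Delta^n$, we get
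\[\Delta^n_I=\Delta^n_{I_1}\circ P_{|I_2|}+P_{|I_1|}\circ\Delta^n_{I_2}+S'_I,\]
where every term of $S'_I$ contains some $\Delta^k$ with $k<n$, and all its factors have already been estimated. By \eqref{E:product}, \eqref{E:Xi}, and the Markov property,
\[\|S'_I(x,y)\|_\eps\lesssim|I|^{n\si/2}\,\WW_I^{x,y}\big[\Xi_I^m\one_{\{B(I)\not\subset Q\}}\big].\]
This bound survives a decrease of $\eta$, so we may assume that $\eta m<\si/4$.

As $[s,s']$ ranges over $\mc D_j$, consider the events that $B$ stays in $Q$ on all earlier intervals of $\mc D_j$ but not on $[s,s']$. These events are disjoint. By \eqref{E:Xi},
\begin{align}
\label{E:first exit}
\sum_{[s,s']\in\mc D_j}\|P_s\circ S'_{[s,s']}\circ P_{1-s'}(x,y)\|_\eps\lesssim2^{-j(n\si/2-\eta m)}\,\WW_{[0,1]}^{x,y}\big[\Xi_{[0,1]}^m\one_{\{B([0,1])\not\subset Q\}}\big].
\end{align}
For fixed $\eps$, we have $\|\Delta_I^n(x,y)\|_{L^2}\leq C_\eps|I|\,\WW_I^{x,y}[B(I)\not\subset Q]$. The same disjointness shows that the sum in \eqref{E:first exit}, with $\Delta^n$ in place of $S'$ and in the $L^2$ norm, is $O(2^{-j})$. Iteration therefore yields
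\begin{align}
\label{E:Delta series}
\Delta^n_{[0,1]}=\sum_{j\geq0}\sum_{[s,s']\in\mc D_j}P_s\circ S'_{[s,s']}\circ P_{1-s'}.
\end{align}
Now \eqref{E:first exit} gives \eqref{E:kernel 2}, and dominated convergence gives the strong convergence of $\Delta^n_{[0,1]}(x,y)$.

We apply this first with $G=\R^d$. That proves \eqref{E:kernel 1} and strong convergence at order $n$ for all open sets, with uniform constants. A second application, with general $G$, completes the induction.\qed

\subsection{Proof of Proposition \ref{P:constants}}

Let $\de_k(s,t)$ be the coefficient of $\ka^{2k}$ in $\de(s,t)$. By \eqref{E:delta} and Proposition \ref{P:kernel}, it is $O((s+t)^{k\si})$ uniformly in $\eps$, and it converges.

If $k\si>1$, then $\msf r_k^\eps(t)=\sum_{j\geq1}2^{j-1}\de_k(2^{-j}t,2^{-j}t)$.

If $k\si<1$, then $2^{-j}K_k^\eps(2^jt)$ converges to $K_k^\eps(t)+\sum_{j\geq0}2^{-j-1}\de_k(2^jt,2^jt)$. This limit is measurable and additive in $t$, so it equals $t\msf c_k(\eps)$. Thus $\msf r_k^\eps(t)=-\sum_{j\geq0}2^{-j-1}\de_k(2^jt,2^jt)$.

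In both cases the series gives the bound and the convergence. Scaling gives $\msf r_k(t)=\mf a_kt^{k\si}$ and the form of $\msf c_k$.

Suppose that $k\si=1$. Then $\msf r_k^\eps(1)=0$, and
\[\msf r_k^\eps(t)=\tfrac12\msf r_k^\eps(2t)-\tfrac12\de_k(t,t),\qquad\msf r_k^\eps(1+t)=\msf r_k^\eps(t)+\de_k(1,t).\]
For $t\in[0,1)$, iterate these identities along the orbit of $t\mapsto2t\bmod1$. This expresses $\msf r_k^\eps(t)$ as a series of values of $\de_k$ with geometric weights. So it is bounded and convergent on $[0,1]$. The first identity then gives convergence and the required bound for all $t>0$.

By scaling, $\msf r_k^\eps(ut)=u\,\msf r_k^{\eps/u}(t)+t\,\msf r_k^\eps(u)$. In the limit, $\msf r_k(t)/t$ is a measurable additive function of $\log t$, so $\msf r_k(t)=\mf a_kt\log t$. Moreover, $\msf c_k(\eps/2)-\msf c_k(\eps)=\msf r_k^\eps(2)/2\to\mf a_k\log2$. Since $\msf c_k$ is continuous, $\msf c_k(\eps)=(\mf a_k+o(1))\log(1/\eps)$.

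It remains to find $\mf a_1$. We have
\[(\msf r_1^\eps)''(t)=\int\e^{\ii\ze t-\eps|\ze|}\dd\nu(\ze)\int\e^{-(t+\eps)|\om|^2/2}\dd\mu(\om).\]
The first factor is $2C_{H_0}\Gamma(2-2H_0)\,\mathrm{Re}(\eps-\ii t)^{2H_0-2}$, or $1$ if $H_0=1$. It tends to $H_0(2H_0-1)t^{2H_0-2}$. The second factor is $(t+\eps)^{-a}2^{-H}\prod_{j\geq1}\Gamma(2H_j+1)/\Gamma(H_j)$. Both converge locally uniformly on $(0,\infty)$. Hence $\msf r_1''(t)=\mf b\,t^{\si-2}$, which gives the value in \eqref{E:rk}.\qed

\subsection{Proof of Proposition \ref{P:sharp}}
\label{S:sharp}

Put $A=|\om|^2/2-\ii\ze$, $A'=|\om'|^2/2-\ii\ze'$, and $A''=|\om+\om'|^2/2-\ii(\ze+\ze')$. By monotone convergence, the variance in question tends to $n!\int|J_n|^2\dd(\nu\otimes\mu)^{\otimes n}$, where
\[J_1=\frac{1-\e^{-A}}A,\qquad J_2=\int_0^1\e^{-A''s}\Big(\frac{1-\e^{-A(1-s)}}A+\frac{1-\e^{-A'(1-s)}}{A'}\Big)\dd s.\]
Let $R$ be a large power of two. For $n=1$, the region $R\leq|\om|<2R$, $|\ze|\leq R^2$ contributes at least $cR^{-2\si}$.

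For $n=2$, let $J$ attain the maximum defining $\theta_*$. Consider the region
\[\om_j\in[R,2R)\ (j\in J),\quad|\om_j|\leq1\ (j\notin J),\quad|\ze|\leq R^2,\quad|\om+\om'|,|\ze+\ze'|\leq\tfrac14.\]
There $J_2=(1/A+1/A')\int_0^1\e^{-A''s}\dd s+O(R^{-4})$ and $\mathrm{Re}(1/A+1/A')\geq cR^{-2}$. So $|J_2|\geq cR^{-2}$. The region has measure at least $cR^{4\theta_*+2(3-4H_0)_+}$.

The sum over $R$ thus diverges for $n=1$ if $\si\leq0$. It diverges for $n=2$ if $4\theta_*+2(3-4H_0)_+\geq4$, that is, if $\theta_*\geq\min(1,2H_0-\frac12)$.\qed

\section{Proof of Proposition \ref{P:construction} and the Moment Dichotomy}
\label{S:construction}

\subsection{Operator Bounds and Sewing}

Let $G$ be a bounded open set. For $\eps>0$, let $\mc U_I$ be the operator on $L^2(G)$ with kernel
\[\e^{-|I|\sum_k\ka^{2k}\msf c_k(\eps)}\,\WW_I^{x,y}\Big[\one_{\{B(I)\subset G\}}\e^{\ka\int_I\xi_\eps(s,B(s))\dd s}\Big].\]
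Its Taylor coefficients $U_I^n$ in $\ka$ are those of $\exp(\sum_k\ka^{2k}\msf r_k^\eps(|I|))X_I^G$. This formula also defines $U_I^n$ at $\eps=0$. For all $\eps\geq0$,
\begin{align}
\label{E:Chen U}
U_I^n=\sum_{k=0}^nU_{I_1}^kU_{I_2}^{n-k},\qquad\|U_I^0\|\leq1.
\end{align}
Fix an integer $N\geq16/\si$, and let $\mc T_I=\sum_{n\leq N}\ka^nU_I^n$. In this section, dyadic intervals are those of $[0,t]$.

\begin{lemma}
\label{L:operator}
For $1\leq n\leq N$ and $0\leq k\leq n$, let $A_I^{n,k}$ be the operator norm on $L^2(G)$ of the kernel $\|\mathrm D^kU_I^n(x,y)\|_{\mc H^{\otimes k}}$, where $\mathrm D$ is the Malliavin derivative. Then $A_I^{n,n}\lesssim|I|^{n\si/2}$, and
\[\mc N=1+\max_{0\leq k<n\leq N}\ \sup_{I\text{ dyadic}}|I|^{\si/4-n\si/2}A_I^{n,k}\]
has finite moments of all orders. The bounds are uniform over $\eps\geq0$, bounded $t$, and $G$ inside a fixed ball.
\end{lemma}

\begin{proof}
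The kernel for $k=n$ is deterministic and does not involve the $\msf r_k^\eps$. By \eqref{E:kernel 1} and \eqref{E:Xi}, it is $O(|I|^{n\si/2}p_{2|I|}(x-y))$. This proves the first claim.

For $k<n$, use Propositions \ref{P:kernel} and \ref{P:constants} and the equivalence of moments of Wiener polynomials. They show that the kernel has $L^p(\Omega)$ norm $O(|I|^{n\si/2-\si/8}p_{2|I|}(x-y))$.

Tile $\R^d$ by cubes $(\square_i)_{i\in\mathbb Z^d}$ of side $\sqrt{|I|}$. The operator norm of any kernel $g$ is at most
\[\sum_{l\in\mathbb Z^d}\sup_i\|g\|_{L^2(\square_i\times\square_{i+l})}.\]
For our kernel and $p\geq2$, each of these $L^2$ norms is $O(|I|^{n\si/2-\si/8}\e^{-c|l|^2})$ in $L^p(\Omega)$. Only $O(|I|^{-d/2})$ cubes meet $G$. Bounding suprema of $p$th powers by sums gives $\E[\mc N^p]\lesssim1+\sum_I|I|^{p\si/8-d/2}$, which is finite for large $p$.
\end{proof}

The next lemma is a form of the classical extension argument \cite{Lyons,Davie}. Let $\Pi_I^m$ be the ordered product of the $\mc T_J$ over the $2^m$ dyadic subintervals $J\subset I$ of length $2^{-m}|I|$.

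\begin{lemma}
\label{L:sewing}
There are $w_0\in(0,1/3]$, $\varsigma\in(0,1)$, and $C$, depending only on $N$ and $\si$, with the following property. Suppose that \eqref{E:Chen U} holds, that $w\leq w_0$, and that
\[\|\ka^nU_J^n\|\leq w_J^n,\qquad w_J=w\,(|J|/|I|)^{\si/4},\]
for $1\leq n\leq N$ and all dyadic $J\subset I$. Then $\Pi_I=\lim_m\Pi_I^m$ exists, and
\[\|\Pi_I-\Pi_I^m\|\leq C\varsigma^mw^{N+1},\qquad\|\Pi_I-U_I^0\|\leq3w.\]
\end{lemma}

\begin{proof}
Choose $w_0$ so that $\varsigma=2^{1-(N+1)\si/4}(1+3w_0)<1$ and $N^2w_0^N\leq1-\varsigma$. Let $d_m=\sup_Jw_J^{-N-1}\|\Pi_J^{m+1}-\Pi_J^m\|$. By \eqref{E:Chen U}, $d_0\leq N^2$.

Suppose that $d_k\leq N^2\varsigma^k$ for $k\leq m$. Since $\|\mc T_J-U_J^0\|\leq2w$, we get $\|\Pi_J^k-U_J^0\|\leq3w$ for $k\leq m+1$. The identity $\Pi_J^{k+1}=\Pi_{J_1}^k\Pi_{J_2}^k$ then gives $d_{m+1}\leq\varsigma d_m$. The lemma follows by induction.
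\end{proof}

\subsection{Proof of Proposition \ref{P:construction}}

Take $G=D$. On the event $\{\mc N\leq A\}$, we have $\|\ka^nU_I^n\|\leq(\ka A|I|^{\si/4})^n$ whenever $|I|\leq1$. Lemma \ref{L:sewing} therefore applies to all intervals of a sufficiently fine generation. Hence $\Pi_{[0,t]}^m$ converges, at a rate that depends on $A$ but not on $\eps$. For $\eps=0$, we define $\mc U_I=\lim_m\Pi_I^m$.

For $\eps>0$, the field $\xi_\eps$ is bounded on $[0,t]\times D$. The counterterm has degree at most $N$ in $\ka$. So $\|\mc U_I-\mc T_I\|\leq C|I|^2$ and $\|\mc U_I\|\leq\e^{C|I|}$, with a random $C$ depending on $\eps$. Since $\mc U_I=\mc U_{I_1}\mc U_{I_2}$, the limit of $\Pi^m_{[0,t]}$ is $\mc U_{[0,t]}$ in this case too.

By Propositions \ref{P:kernel} and \ref{P:constants} and dominated convergence, each $U_I^n$ converges in $L^2(\Omega\times D^2)$ as $\eps\to0$. Thus $\Pi^m_{[0,t]}$ converges in probability for fixed $m$. Since $\mc N$ is tight, $\mc U_{[0,t]}$ converges in probability in operator norm. The proposition follows, with $\msf M_\ka(t)=\langle\one_D,\mc U_{[0,t]}\one_D\rangle$.\qed

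From now on $\eps=0$, unless stated otherwise.

\subsection{Finite Moments and the Remainder}

\begin{proposition}
\label{P:remainder}
With probability tending to one as $t\to0$, we have $\|\mc U_{[0,t]}-\mc T_{[0,t]}\|\leq Ct^2$. If $a\leq1$, then this norm is also $O(t^2)$ in $L^p(\Omega)$, for every $p<\infty$.
\end{proposition}

\begin{proof}
On $\{\mc N\leq t^{-\si/8}\}$, apply Lemma \ref{L:sewing} with $w=\ka t^{\si/8}$. The complement of this event has probability $O(t^r)$ for every $r$. This proves the first claim. For the second, it now suffices to show that each moment of $\|\mc U_{[0,t]}\|$ is bounded for small $t$.

Realize $\xi$ on $\R^{\mathbb N}$ through an orthonormal basis of $\mc H$. Regard the countably many $U_I^n$ as $L^2(D^2)$-valued Wiener polynomials. Choose versions that are almost sure limits, together with all their derivatives, of polynomials in finitely many coordinates. Then, for almost every $\omega$ and simultaneously for all $h\in\mc H$,
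\[U_I^n(\omega+h)=\sum_{k=0}^n\frac1{k!}\big\langle\mathrm D^kU_I^n(\omega),h_I^{\otimes k}\big\rangle,\]
where $h_I$ is the orthogonal projection of $h$ on $\mc H(I\times\R^d)$.

Fix $A$ such that $E=\{\mc N\leq A\}$ has probability at least $1/2$ for all $t\leq1$. Borell's inequality \cite{Borell} states that $E+\{h:\|h\|\leq R\}$ then has probability at least $1-\e^{-R^2/2}$. At a point $\omega+h$ of this set, Lemma \ref{L:operator} gives
\[\|\ka^nU_I^n\|\leq\big(C_1|I|^{\si/4}+C_1|I|^{\si/2}\|h_I\|\big)^n.\]

Take $t$ so small that $C_1t^{\si/4}\leq w_0/2$. Call a dyadic interval \emph{bad} if $C_1|I|^{\si/2}\|h_I\|>w_0/2$. Since $\|h_J\|\leq\|h_I\|$ for $J\subset I$, the bad intervals form a finite subtree of the dyadic tree. If $I$ is not bad, then $\|\mc U_I\|\leq2$ by Lemma \ref{L:sewing}. Let $n_j$ be the number of bad intervals of length $2^{-j}t$. Then $[0,t]$ splits into $1+\sum_jn_j$ dyadic intervals that are not bad, so
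\[\|\mc U_{[0,t]}\|\leq2^{1+\sum_jn_j}.\]

Summing over the bad intervals of generation $j$, Lemma \ref{L:decorrelation}-(1) and Schur's test give
\begin{align}
\label{E:Bessel}
\sum_I\|h_I\|^2=\Big\langle h,\sum_Ih_I\Big\rangle\lesssim R\Big(n_j^{(2H_0-1)_+}\sum_I\|h_I\|^2\Big)^{1/2}.
\end{align}
Put $b=\min(1,2-2H_0)$. By the definition of a bad interval, whenever $n_j\geq1$ we have
\[n_j^b\,2^{j\si}\leq y:=Ct^\si R^2.\]
Since $a\leq1$, we have $b+\si=\min(1+\si,2-a)\geq1$.

If $y<1$, there are no bad intervals. Otherwise, the generations with $2^j\leq y$ contain at most $2y$ of them. The other generations contain none if $b=0$. If $b>0$, they contain at most $\sum_{2^j>y}(y2^{-j\si})^{1/b}\lesssim y^{(1-\si)/b}\leq y$. We conclude that
\[\PP\big[\log\|\mc U_{[0,t]}\|>C+Ct^\si R^2\big]\leq\e^{-R^2/2},\qquad R>0.\]
This bounds the $p$th moment once $Cpt^\si\leq1/4$.
\end{proof}

\subsection{Infinite Moments}

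Suppose that $a>1$, and fix $t>0$. Let $\ell^2=2^{-j}t$ with $j$ large. Let $G\subset D$ be the ball of radius $\ell$ about a fixed point $x_0$, and let $\msf M^G$ be its total mass at time $t$. As for $\eps>0$, the operators $\mc U_I$ preserve positivity, and $\msf M_\ka(t)\geq\msf M^G$.

For $|I|=\ell^2$, the operator $U_I^0$ on $L^2(G)$ has leading eigenvalues $\lambda_1>\lambda_2>0$ that do not depend on $\ell$. Let $\phi\geq0$ be its normalized first eigenfunction, and let $c_0=(\lambda_1-\lambda_2)/4$. By Lemmas \ref{L:operator} and \ref{L:sewing}, for small $\ell$ the following has probability at least $1/2$: $\|\mc U_I-U_I^0\|\leq c_0$ for all dyadic $I$ of length $\ell^2$.

On this event, each such $\mc U_I$ preserves the cone $\{f:\|f-\langle f,\phi\rangle\phi\|\leq\langle f,\phi\rangle\}$. It also multiplies $\langle f,\phi\rangle$ by at least $\lambda_1/2$ on that cone. Since $\one_G\geq c\ell^{d/2}\phi$, we get $\msf M^G\geq c\ell^d(\lambda_1/2)^{2^j}$. Thus, for some $C_2$,
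\[\PP[\msf M^G\geq\e^{-C_2/\ell^2}]\geq1/2.\]

Let $V(s,x)=A\ell^{-2}\chi_0(s)\chi_1((x-x_0)/\ell)$, where $\ka At=C_2+1$. Here $\chi_0$ and $\chi_1$ are smooth cutoffs equal to one near $[0,t]$ and near the unit ball, and $\chi_0\equiv1$ if $H_0=1$. By homogeneity, the Cameron--Martin norm of $V$ satisfies $\|V\|^2=C\ell^{2a-4}$. Since $V*f_\eps\to V$ uniformly, replacing $\xi$ by $\xi+V$ multiplies $\msf M^G$ by $\e^{(C_2+1)/\ell^2}$.

The Cameron--Martin formula and Cauchy--Schwarz give $\PP[\xi\in E]\geq\PP[\xi+V\in E]^2\e^{-\|V\|^2}$ for every measurable $E$. Therefore
\[\PP[\msf M_\ka(t)\geq\e^{1/\ell^2}]\geq\tfrac14\exp(-C\ell^{2a-4}).\]
As $2a-4>-2$, letting $\ell\to0$ shows that $\E[\msf M_\ka(t)^p]=\infty$ for every $p>0$. With Proposition \ref{P:remainder}, this proves the moment dichotomy in Theorem \ref{T:moments}.

\section{Proof of the Main Theorems Part 1: Deterministic Terms}
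\label{S:mean}

\subsection{Proof of Theorem \ref{T:moments}-(1) and -(2)}

Define
\[\msf m_n(t)=\int_{D^2}X^{D,n}_{[0,t]}(x,y)\dd x\dd y,\qquad\msf e_k(t)=\E[\msf m_{2k}(t)],\qquad\msf Z(t)=\pi_2\msf m_2(t).\]
Then $\msf m_0=\msf M_0$, and $\msf m_n(t)=O(t^{n\si/2})$ in every $L^p$. The variable $\msf m_n$ has components only in the chaoses of order $n,n-2,\ldots$. By \eqref{E:normalization}, by \eqref{E:kernel 2} with $G=\R^d$ and $Q=D$, and by Cauchy--Schwarz,
\[|\msf e_k(t)|\lesssim t^{k\si}\,\widetilde{\msf L}(t),\qquad k\geq1.\]
Proposition \ref{P:remainder} gives
\begin{align}
\label{E:master}
\msf M_\ka(t)=\exp\Big(\sum_{k=1}^N\ka^{2k}\msf r_k(t)\Big)\sum_{n=0}^N\ka^n\msf m_n(t)+O(t^2)
\end{align}
in probability, and in every $L^p$ if $a\leq1$. Indeed, the terms of order greater than $N$ in the product are $O(t^2)$.

Suppose that $a\leq1$ and $H_0\neq1/2$. Then $\mf a_1\neq0$. Since $\si<2$ and $\widetilde{\msf L}(t)\to0$, taking expectations in \eqref{E:master} gives $\E[\msf Q_\ka(t)]\sim\ka^2|D|\,\msf r_1(t)$. By \eqref{E:rk}, this proves (1) and (2).

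\subsection{Proof of Theorem \ref{T:moments}-(3)}

If $H_0=1/2$, kernels over time intervals with disjoint interiors are independent. By \eqref{E:normalization} and \eqref{E:delta}, $\de=0$. Thus each $\msf r_k$ is additive, and \eqref{E:rk} forces $\msf r_k=0$.

We claim that $\E[X_I^{G,n}]=0$ for all $G$ and all $n\geq1$. Assume this for the orders $1,\ldots,n-1$. Then \eqref{E:Chen} and stationarity give
\[\E[X^n_{[0,1]}(0,\cdot)]=\tau^{-1}p_{1-\tau}*\E[X^n_{[0,\tau]}(0,\cdot)],\qquad\tau=2^{-j}.\]
The function $f(u)=\E[\bar X^n_{[0,\tau]}(0,\sqrt\tau u)]$ is even and has Gaussian mean zero. By Lemma \ref{L:even}, the right side is $O(\tau^{n\si/2})$ at each point, so it vanishes. This proves the claim for $G=\R^d$. By independence, every $S'_I$ in \eqref{E:Delta series} with $G=\R^d$ is then centered. The claim follows for all open sets.

Hence $\E[\mc U_{[0,\tau]}]=U^0_{[0,\tau]}+O(\tau^2)$ by Proposition \ref{P:remainder}. For any $t>0$ and $\tau=2^{-j}t$, the operator $\mc U_{[0,t]}$ is a product of $2^j$ independent copies of $\mc U_{[0,\tau]}$, which are integrable for large $j$. Letting $j\to\infty$ gives $\E[\mc U_{[0,t]}]=U^0_{[0,t]}$, and so $\E[\msf Q_\ka(t)]=0$.

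\subsection{The Constant in Corollary \ref{C:3d}}
\label{S:3d}

The value $\mf a_2=(2\pi)^{-2}$ is the logarithmic constant of the three-dimensional Edwards model; see \cite{Bolthausen}. We verify it for our mollifier. Here
\[\msf c_2(\eps)=\frac12\Var\Big[\int_{0<s<s'<1}p_\eps(B(s')-B(s))\dd s\dd s'\Big].\]
Two time intervals with lengths $A,A'$ and overlap $y$ contribute the covariance $(2\pi)^{-3}F_\eps(A,A',y)$, where
\[F_\eps(A,A',y)=\big((A+\eps)(A'+\eps)-y^2\big)^{-3/2}-\big((A+\eps)(A'+\eps)\big)^{-3/2}.\]
Overlapping intervals either cross or are nested, and each case occurs in two orders. Parametrize the four endpoints by the leftmost one, the total span $r$, and the three gaps $rx,ry,rz$, where $x+y+z=1$. This gives
\[\msf c_2(\eps)=(2\pi)^{-3}\int_0^1(1-r)J(\eps/r)\frac{\mathrm dr}r,\]
\[J(u)=\int_{x,y,z>0}\big(F_u(x+y,y+z,y)+F_u(1,y,y)\big)\dd x\dd y.\]
We have $J(u)=O(u^{-3})$ at infinity, and $J(u)\uparrow J(0)$ as $u\downarrow0$. The value $J(0)$ is the first of the following integrals over the simplex, minus the second, plus the third:
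\begin{align*}
\int(xy+yz+zx)^{-3/2}\dd x\dd y&=\int_{(0,\infty)^2}(uv+u+v)^{-3/2}\dd u\dd v=2\pi,\\
\int\big((1-x)(1-z)\big)^{-3/2}\dd x\dd y&=2\int_0^1(1-x)^{-3/2}(x^{-1/2}-1)\dd x=4,\\
\int F_0(1,y,y)\dd x\dd y&=\int_0^1y^{-3/2}\big((1-y)^{-1/2}-(1-y)\big)\dd y=4.
\end{align*}
In the first line we substituted $(u,v)=(x/z,y/z)$. So $J(0)=2\pi$, and $\msf c_2(\eps)/\log(1/\eps)\to(2\pi)^{-2}$.

\section{Proof of the Main Theorems Part 2: Fluctuations}
\label{S:var}

\subsection{Outline and Reduction to the Whole Space}

By \eqref{E:master}, it remains to estimate the chaos components of finitely many $\msf m_n(t)$. We first remove the boundary, and then study the first and second chaoses. Below, $\|\cdot\|$ denotes the $L^2(\Omega)$ norm on random variables, and $t<1/2$.

Fix a large cube containing $D$ well inside it. For $\phi\in L^2$ supported in this cube, let
\[\bar{\msf m}_n(t,\phi)=\int\phi(x)\int X^n_{[0,t]}(x,y)\dd y\dd x.\]

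\begin{lemma}
\label{L:Schur}
For $n\geq1$ and $q\geq2$,
\[\|\pi_1\bar{\msf m}_n(t,\phi)\|\lesssim t^{(n-1)\si/2+H_0-\alpha/2}\|\phi\|_{L^2},\qquad\|\pi_q\bar{\msf m}_n(t,\phi)\|\lesssim t^{(n-2)\si/2}\msf v(t)\|\phi\|_{L^2}.\]
The same bounds hold for $\bar{\msf m}_n(t,\one_D)-\msf m_n(t)$, with $\msf L(t)^{1/2}$ in place of $\|\phi\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\lambda=t^{-1/2}$ and $F^G(x)=\int X^{G,n}_{[0,1]}(x,y)\dd y$, and write $F=F^{\R^d}$. By \eqref{E:scaling}, the two variables correspond to $t^{(n\si+d)/2}$ times
\[\int\phi(x/\lambda)F(x)\dd x\qquad\text{and}\qquad\int_{\lambda D}\big(F(x)-F^{\lambda D}(x)\big)\dd x.\]
Let $Q_R=x+(-R,R)^d$, with $Q_0=\varnothing$. Write $F(x)$ as the telescoping series of the $F^{Q_R}(x)$. Write $F(x)-F^{\lambda D}(x)$ as that of the $F^{Q_R}(x)-F^{Q_R\cap\lambda D}(x)$.

In both series, the $R$th term is supported in $[0,1]\times\overline{Q_R}$. By \eqref{E:kernel 2}, its norm is $O(R^{-r})$ for every $r$. In the second series, \eqref{E:kernel 2} and H\"older's inequality also bound that norm by $C\,\PP[\tau_{\lambda D}(B^x)\leq1]^{3/4}$. Taking a weighted geometric mean, we find that the $R$th term of each integrand has norm $O(R^{-r}w(x))$ for every $r$, where
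\[w(x)=|\phi(x/\lambda)|\qquad\text{or}\qquad w(x)=\one_{\lambda D}(x)\,\PP[\tau_{\lambda D}(B^x)\leq1]^{1/2}.\]
Thus $\int w^2$ equals $\lambda^d\|\phi\|_{L^2}^2$ or $\lambda^d\msf L(t)$.

Apply Lemma \ref{L:decorrelation}-(2), the bound $\Psi(z/R)\leq R^{2d}\Psi(z)$, and Schur's test, and then sum over $R$. For $q\geq1$, the $q$th chaos component of either integral has squared norm at most $CS_{\min(q,2)}\int w^2$, where $S_q=\int_{|z|\leq C\lambda}\Psi(z)^q\dd z$. Up to constants,
\begin{align}
\label{E:S}
S_1\asymp\prod_{j=1}^d\lambda^{(2H_j-1)_+},\qquad S_2\asymp(\log\lambda)^{n_0}\prod_{j=1}^d\lambda^{(4H_j-3)_+}.
\end{align}
The total exponents of $\lambda$ are $2H-d+2\alpha$ and $4H-3d+4\theta$. Hence $t^{n\si+d/2}S_1\asymp t^{(n-1)\si+2H_0-\alpha}$ and $t^{n\si+d/2}S_2\asymp t^{(n-2)\si}\msf v(t)^2$, as required.
\end{proof}

\subsection{The First Chaos}

\begin{lemma}
\label{L:first}
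Under Assumption \ref{A:domain},
\[\|\msf m_1(t)-\msf W(t)\|=o(t^{H_0})\qquad\text{and}\qquad\|\pi_1\msf m_n(t)\|\lesssim t^{(n-1)\si/2+H_0}.\]
\end{lemma}

\begin{proof}
Let $\phi_t=\one_D*\chi_t$, with the density $\chi_t$ from Step 2 of the proof of Proposition \ref{P:kernel}. Since $\chi_t\lesssim p_t$,
\[\|\phi_t-\one_D\|_{L^2}^2\leq2\int_D\int_{D^c}\chi_t(x-y)\dd y\dd x\lesssim\msf L(t)=o(t^\alpha).\]
By Lemma \ref{L:Schur}, we may therefore replace $\msf m_n(t)$ by $\bar{\msf m}_n(t,\phi_t)$.

In the notation of the previous proof, write $\pi_1F(0)=\xi(f)$. Let $k(\om)=\hat\chi(\om)\hat f(\om)$, where $\hat f$ is the spatial Fourier transform. By stationarity and scaling,
\begin{align}
\label{E:first}
\|\pi_1\bar{\msf m}_n(t,\phi_t)\|^2=t^{(n-1)\si+2H_0}\int|\hat\one_D(\om)|^2\,\|k(\sqrt t\om)\|_{\mc H_0}^2\dd\mu(\om).
\end{align}
The kernel $f$ is a sum of terms with spatial supports in $[-R,R]^d$ and rapidly decaying norms. Pairing each with $\e^{\ii\om\cdot x}$ times a cutoff shows that $\|\hat f(\om)\|_{\mc H_0}$ grows at most polynomially. So $k$ is bounded, and $\mf c<\infty$ gives the second claim.

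For $n=1$, $\hat f(\om)$ is the function $s\mapsto\one_{[0,1]}(s)\e^{-s|\om|^2/2}$. The quantity $\|\bar{\msf m}_1(t,\phi_t)-\msf W(t)\|^2$ is given by \eqref{E:first} with $k-\one_{[0,1]}$ in place of $k$. As $\om\to0$, the total variation of $k(\om)-\one_{[0,1]}$ tends to zero. So does its $\mc H_0$ norm, because $\int\langle\ze\rangle^{-2}\dd\nu<\infty$. Dominated convergence gives the first claim.
\end{proof}

\subsection{The Second Chaos}

\begin{lemma}
\label{L:second}
Suppose that $\theta\geq H_0$. Then $\msf v(T)^{-2}\E[\msf Z(Tt)\msf Z(Tt')]\to\Sigma(t,t')$ as $T\to0$, and Theorem \ref{T:expansion}-(2) holds.
\end{lemma}

\begin{proof}
\emph{Integrability.} Let $\Delta=|s-s'|+|r-r'|$, $u=s-r$, and $u'=s'-r'$. Then $\Delta\geq\max(|s-s'|,|u-u'|)$. Hence $\msf h(u)\msf h(u')\Delta^{-x-y}$ is locally integrable when $0\leq x<1$ and $0\leq y<\min(1,4H_0-2)$. By Assumption \ref{A:noise}, we can take $x+y>2\theta$. In particular, $\Sigma$ is finite.

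\emph{Covariance.} By Lemma \ref{L:Schur}, we may replace $\msf Z$ by $\pi_2\bar{\msf m}_2(\cdot,\one_D)$. The same lemma shows that the bilinear forms
\[\mc B_T(\phi,\phi')=\E[\pi_2\bar{\msf m}_2(Tt,\phi)\,\pi_2\bar{\msf m}_2(Tt',\phi')]\]
are $O(\msf v(T)^2)$ on $L^2$ of our cube. The kernel $\prod_j\msf g_j$ also defines a bounded form there. By density, it suffices to compute the limit for smooth products $\phi=\bigotimes\phi_j$ and $\phi'=\bigotimes\phi_j'$.

By Wick's formula and Brownian scaling,
\[\mc B_T(\phi,\phi')=\frac{T^{4H_0}}2\int_{[0,t]^2\times[0,t']^2}\msf h(s-r)\msf h(s'-r')\prod_{j=1}^d\Big(\int_\R\hat\phi_j(v)\overline{\hat\phi'_j(v)}J_j(v)\dd v\Big)\dd s\dd s'\dd r\dd r',\]
where
\[J_j(v)=C_{H_j}^2\int_\R|\om|^{1-2H_j}|v-\om|^{1-2H_j}\e^{-Tq(\om,v-\om)/2}\dd\om.\]
Here, for a one-dimensional Brownian motion $B$,
\[q(\om,\om')=\Var[\om B(s)+\om'B(s')]+\Var[\om B(r)+\om'B(r')].\]
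Note that $q(\om,-\om)=\Delta\om^2$ and $q(\om,\om')\geq\Delta\min(|\om|,|\om'|)^2$.

The region $|\om|\leq2|v|$ contributes $O(|v|^{3-4H_j})$ to $J_j(v)$. On its complement, the integrand is at most $C|\om|^{2-4H_j}\e^{-T\Delta\om^2/8}$. For $v\neq0$ and $\Delta>0$, this leads to three cases as $T\to0$.
\begin{enumerate}
\item If $H_j<3/4$, the substitution $\om\mapsto\om/\sqrt T$ gives
\[T^{3/2-2H_j}J_j(v)\to C_{H_j}^2\Gamma(\tfrac32-2H_j)(2/\Delta)^{3/2-2H_j}.\]
The left side is $O(|v|^{3-4H_j}+\Delta^{2H_j-3/2})$.
\item If $H_j=3/4$, the range $1\ll|\om|\ll T^{-1/2}$ dominates, and $J_j(v)/\log(1/T)\to C_{H_j}^2$. This ratio is $O(1+|\log\Delta|+|\log|v||)$.
\item If $H_j>3/4$, then $J_j(v)=O(|v|^{3-4H_j})$. It converges to the density of $\mu_{H_j}*\mu_{H_j}$, which is the spectral measure of $\msf g_j$.
\end{enumerate}
By the first paragraph, dominated convergence applies. Plancherel's identity and $\sum_{j\geq1}(3/2-2H_j)_+=2\theta$ then give \eqref{E:Sigma}.

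\emph{Normality.} We use the following criterion \cite{NP,PT}. Consider vectors whose entries are first- or second-order Wiener integrals and whose covariances converge. They converge to a Gaussian vector if $\|g\otimes_1g\|\to0$ for each second-order kernel $g$. Since $\|g\otimes_1g\|\leq\|g\|_{\mathrm{op}}\|g\|$, it suffices to show that the kernel of $\pi_2\bar{\msf m}_2(t,\one_D)$ has operator norm $o(\msf v(t))$.

Rescale as in the proof of Lemma \ref{L:Schur}. Then $\msf v(t)$ becomes a quantity of order $(\lambda^dS_2)^{1/2}$, and the kernel becomes $\sum_R\int_{\lambda D}g_R(x)\dd x$. For a unit vector $h\in\mc H$, let $h_x$ be its projection on $\mc H(\R\times(x+[-R,R]^d))$. Then $|\langle g_R(x),h\otimes h\rangle|\lesssim R^{-r}\|h_x\|^2$ for every $r$. Arguing as in \eqref{E:Bessel}, with Lemma \ref{L:decorrelation}-(2), gives $\int_{\lambda D}\|h_x\|^2\dd x\lesssim R^{2d}S_1$. The operator norm is therefore $O(S_1)$. By \eqref{E:S},
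\[\frac{S_1^2}{\lambda^dS_2}\lesssim\prod_{j=1}^d\lambda^{(4H_j-2)_+-\max(1,4H_j-2)}\to0,\]
because $\theta>0$ means that some $H_j$ is below $3/4$. Finally, different chaoses are orthogonal, so the two Gaussian limits are independent.
\end{proof}

\subsection{Conclusion}
\label{S:conclusion}

\begin{proof}[Proof of Theorem \ref{T:expansion}]
By Lemmas \ref{L:Schur} and \ref{L:first}, $\|\msf Z(t)\|\lesssim\msf v(t)$ and
\[\sum_{n=1}^N\ka^n\big(\msf m_n(t)-\E[\msf m_n(t)]\big)=\ka\msf W(t)+\ka^2\msf Z(t)+o\big(t^{H_0}+\msf v(t)\big)\]
in $L^2$. These are Wiener polynomials of bounded degree, so the same holds in every $L^p$. Insert this into \eqref{E:master}. The exponential tends to one, and the terms $\msf r_k$ and $\msf e_k$ with $k\si>1$ are $o(t)$. This gives \eqref{E:expansion}. Item (1) is immediate, and item (2) is Lemma \ref{L:second}.
\end{proof}

\begin{proof}[Proof of \eqref{E:variance}]
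Let $a\leq1$. By \eqref{E:expansion} and orthogonality,
\[\Var[\msf Q_\ka(t)]=\ka^2\mf c^2t^{2H_0}+\ka^4\|\msf Z(t)\|^2+o\big(t^{2H_0}+\msf v(t)^2\big).\]
If $\theta<H_0$, the first term dominates. Moreover, $H_0+H_{\min}>3/4$, because $\theta\geq3/4-H_{\min}$.

If $\theta\geq H_0$, then $\theta>1/2$. Since
\[1\geq a\geq\theta+\tfrac14\#\{j\geq1:H_j\leq3/4\},\]
exactly one spatial index is at most $3/4$. Thus $\theta=3/4-H_{\min}$ and $n_0=0$. Lemma \ref{L:second} gives $\|\msf Z(t)\|\sim\mf s\,t^{2H_0+H_{\min}-3/4}$. This yields the other two cases and completes the proof of Theorem \ref{T:moments}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:any domain}]
Assumption \ref{A:domain} was used only in Lemma \ref{L:first}. If $\alpha<2\si$, then Lemma \ref{L:Schur} alone gives $\|\pi_1\msf m_n(t)\|=o(t^{H_0})$ for $n\geq3$. By the Markov property, $\msf m_1(t)=\xi(k_t)$.

It remains to check that $\|k_t\|_{\mc H}\geq ct^{H_0}$. Take smooth cutoffs $\chi_0$ and $\chi_1$ equal to one on $[0,1]$ and on $D$. The pairing of $k_t$ with $\chi_0(s/t)\chi_1(x)$ equals $t\msf M_0(t)$. As a functional on $\mc H$, this test function has norm $Ct^{1-H_0}$ (we take $\chi_0\equiv1$ if $H_0=1$). The lower bound follows. We conclude by \eqref{E:master} and Lemmas \ref{L:Schur} and \ref{L:second}.
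\end{proof}

\end{document}
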